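# The spectrum of a well-generated tensor triangulated category, without stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause and Letz showed, under five hypotheses, that the spectrum of a well-generated tensor triangulated category arises from the spectrum of its α-compact objects by refining the topology. We prove that primes of α-compact objects always lift. This gives their theorem under a single hypothesis, which is also necessary, together with an optimal bound on the cardinal at which the topologies stabilize. For stratified categories we compute every intermediate spectrum. We also show that their standing assumption, that the localizing ideals form a set, cannot be proved in ZFC.

## 1. Introduction

Let $\mathcal T$ be a tensor triangulated category with coproducts preserved by $\otimes$. Fix a regular cardinal $\alpha$ such that $\mathcal T$ is $\alpha$-compactly generated and the subcategory $\mathcal T^\alpha$ of $\alpha$-compact objects contains $\mathbb 1$ and is closed under $\otimes$. **Throughout, $\beta\ge\alpha$ is a regular cardinal.**

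Let $\operatorname{Spc}(\mathcal T)$ be the collection of prime localizing ideals of $\mathcal T$, and $\operatorname{Spc}^\beta$ the set of prime $\beta$-localizing ideals of $\mathcal T^\beta$. In both cases the sets $\operatorname{supp}X=\{P: X\notin P\}$ form a basis of open sets. Restriction gives a continuous map
$$\rho_\beta\colon \operatorname{Spc}(\mathcal T)\to\operatorname{Spc}^\beta,\qquad P\mapsto P\cap\mathcal T^\beta .$$

### Previous results

The best general result I know of is the main theorem of Krause and Letz [KL, Theorems 1 and 6.6]. It assumes:

- **(H0)** the localizing ideals of $\mathcal T$ form a set;
- **(H1)** the frame of radical localizing ideals is spatial;
- **(H2)** $\operatorname{rad}(X\otimes Y)=\operatorname{rad}X\cap\operatorname{rad}Y$ for all $X,Y$;
- **(H3)** $\rho_\alpha$ is bijective;
- **(H4)** every point of $\operatorname{Spc}^\alpha$ is locally closed.

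It concludes that every $\rho_\beta$ is bijective, and is a homeomorphism for sufficiently large $\beta$.

Balchin and Stevenson proved that $\rho_{\aleph_0}$ is surjective when $\mathcal T$ is rigidly-compactly generated [BS, Theorem 5.2.4]. For derived categories of noetherian rings they gave non-optimal bounds for stabilization; see [KL, Remark 6.8(3)].

Regarding (H0), homological Bousfield classes always form a set, by Ohkawa's theorem and its extension in [IK]. The same question for cohomological Bousfield classes, which are particular localizing ideals, is recorded as open in [BCHSZ, §2].

### New results

**Theorem A.**

1. *Every $\rho_\beta$ is surjective. If $\beta$ is uncountable, then $\mathfrak p\mapsto\operatorname{loc}(\mathfrak p)$ is a section.*
2. *If $\rho_\alpha$ is injective, then every $\rho_\beta$ is a continuous bijection. It is a homeomorphism as soon as $\beta>\max(\aleph_0,|\operatorname{Spc}^\alpha|)$.*
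3. *Some $\rho_\beta$ is injective if and only if $\operatorname{Spc}(\mathcal T)$ is a set. If no prime of $\mathcal T$ properly contains another, then $\rho_\beta$ is injective for every uncountable $\beta$.*

Thus (H0), (H1), (H2), (H4) and the surjectivity in (H3) can all be deleted. The remaining hypothesis is part of the conclusion, so it cannot be weakened.

Call $\mathcal T$ *Boolean* if $\operatorname{Spc}(\mathcal T)$ is a set and $L\mapsto\operatorname{supp}L=\bigcup_{X\in L}\operatorname{supp}X$ is a bijection from the radical localizing ideals to all subsets of $\operatorname{Spc}(\mathcal T)$. This covers the five motivating examples of [KL] and all categories stratified in the sense of [BHS].

**Theorem B.** *Let $\mathcal T$ be Boolean and $\beta$ uncountable. Then $\rho_\beta$ is bijective, and:*

1. *The radical $\beta$-localizing ideals of $\mathcal T^\beta$ correspond to the open subsets of $\operatorname{Spc}^\beta$. The supports of $\beta$-compact objects are exactly the clopen subsets.*
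2. *The map $\rho_\beta$ is a homeomorphism if and only if $\beta>|\operatorname{Spc}(\mathcal T)|$.*
3. *If $\rho_\alpha$ is injective, a basis of $\operatorname{Spc}^\beta$ is given by the intersections of fewer than $\beta$ sets, each the support of an $\alpha$-compact object or the complement of such a support.*

So the bound in Theorem A(2) is optimal. For a stratified category and uncountable $\beta$, the space $\operatorname{Spc}^\beta$ depends only on the Balmer spectrum: its basic open sets are the intersections of fewer than $\beta$ constructible sets.

**Theorem C.** *Let $k$ be a field and $R=k\langle x,y\rangle$. If there is no strongly inaccessible cardinal $\le\kappa$, then $\mathrm D(R)$ has at least $2^\kappa$ localizing subcategories.*

*If there are no strongly inaccessible cardinals, then there is a compactly generated tensor triangulated category with exactly one prime in which neither the localizing ideals nor the cohomological Bousfield classes form a set.*

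If ZFC is consistent, it is consistent with the absence of inaccessibles. Hence (H0) is not a theorem of ZFC. I do not decide whether the *primes* always form a set, or whether a counterexample to (H0) exists in ZFC alone.

## 2. Preliminaries

We write $\operatorname{loc}(I)$ for the localizing subcategory generated by $I$. We use the following standard facts; see [Ne01, Chapters 3, 4, 8] and, for (F3), [Kr10, Theorem 7.2.1].

**(F1)** The category $\mathcal T^\beta$ is essentially small and is the smallest $\beta$-localizing subcategory containing $\mathcal T^\alpha$. Moreover, $\mathcal T=\operatorname{loc}(\mathcal T^\alpha)=\bigcup_\beta\mathcal T^\beta$.

**(F2)** Every map $c\to\coprod_iX_i$ with $c\in\mathcal T^\beta$ factors through a coproduct of maps $c_i\to X_i$, where all $c_i$ lie in $\mathcal T^\beta$ and fewer than $\beta$ are nonzero.

**(F3)** Let $I\subseteq\mathcal T^\beta$ be $\beta$-localizing. Then $\operatorname{loc}(I)\cap\mathcal T^\beta=I$. An object $X$ lies in $\operatorname{loc}(I)$ if and only if every map $c\to X$ with $c\in\mathcal T^\beta$ factors through an object of $I$.

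By (F1), $\mathcal T^\beta$ is closed under $\otimes$, and $\operatorname{loc}(I)$ is an ideal of $\mathcal T$ whenever $I$ is an ideal of $\mathcal T^\beta$.

**Lemma 2.1.** *Condition (H2) always holds, as does its analogue for $\beta$-localizing ideals.*

*Proof.* Put $J=\operatorname{rad}(X\otimes Y)$. For any $W$, the class $\{Z:Z\otimes W\in J\}$ is a radical localizing ideal. Taking $W=Y$ gives $Z\otimes Y\in J$ for all $Z\in\operatorname{rad}X$. Taking $W=Z$ then gives $Z\otimes Z'\in J$ for all $Z'\in\operatorname{rad}Y$.

So $Z\in\operatorname{rad}X\cap\operatorname{rad}Y$ implies $Z\otimes Z\in J$, and hence $Z\in J$. The other inclusion is clear. The $\beta$-localizing case is identical. ∎

By [KL, Lemma 5.9] and its proof, our spectra therefore agree with the spaces of points used in [KL].

## 3. Approximating tensor products

The first lemma is a form of the Kan extension property of homological functors (compare [Kr10, §6]). We give a direct proof.

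**Lemma 3.1.** *Let $c\in\mathcal T^\beta$ and $X,Y\in\mathcal T$.*

*(a) Every $u\colon c\to X\otimes Y$ factors through $f\otimes Y$ for some $f\colon a\to X$ with $a\in\mathcal T^\beta$.*

*(b) Suppose $a\in\mathcal T^\beta$, $f\colon a\to X$ and $u\colon c\to a\otimes Y$ satisfy $(f\otimes Y)u=0$. Then $f$ factors through some $g\colon a\to a'$ in $\mathcal T^\beta$ with $(g\otimes Y)u=0$.*

*Proof.* (a) Fix $Y$. Call $X$ *good* if (a) holds for all $c$ and $u$. Call a morphism *small* if its cone lies in $\mathcal T^\beta$. Small morphisms are closed under composition.

An object $X$ is good exactly when each $u$ is killed by $s\otimes Y$ for some small $s\colon X\to\tilde X$. Hence the source of a small morphism with good target is good. By (F2), coproducts of good objects are good.

Let $\mathcal G$ consist of those $X$ for which every small morphism out of $X$ has good target. Such targets again lie in $\mathcal G$. The class $\mathcal G$ consists of good objects, contains $\mathcal T^\beta$, and is closed under shifts. By (F1), it suffices to show that it is closed under extensions and coproducts.

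*Extensions.* Let $X'\to X\xrightarrow{p}X''$ be a triangle with $X',X''\in\mathcal G$. If $X\to\tilde X$ is small, the octahedral axiom gives a triangle $X'\to\tilde X\to\tilde X''$ with $X''\to\tilde X''$ small. It therefore suffices to show that $X$ is good.

Given $u$, choose a small $t\colon X''\to Z$ with $(tp\otimes Y)u=0$. Let $X_1$ be the fibre of $tp$. The octahedral axiom gives a small morphism $X'\to X_1$, so $X_1$ is good. Since $u$ lifts to $X_1\otimes Y$, it has the required factorization.

*Coproducts.* Let $X=\coprod X_i$ with all $X_i\in\mathcal G$, and let $X\to\tilde X$ be small with fibre $a\to X$. Factor this map through a coproduct of maps $a_i\to X_i$ as in (F2). The octahedral axiom gives a small morphism $\tilde X\to\coprod\operatorname{cone}(a_i\to X_i)$. Its target is good, so $\tilde X$ is good.

(b) Let $F\to a$ be the fibre of $f$. The map $u$ lifts to $F\otimes Y$. By (a), it lifts further to $e\otimes Y$ for some $e\to F$ with $e\in\mathcal T^\beta$. Let $g\colon a\to a'$ be the cone of $e\to a$. ∎

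**Lemma 3.2.** *Let $a$ and $b$ be homotopy colimits of sequences $f_n\colon a_n\to a_{n+1}$ and $g_n\colon b_n\to b_{n+1}$. Let $L=\operatorname{loc}(I)$ with $I\subseteq\mathcal T^\beta$. If every $f_n\otimes g_n$ factors through an object of $L$, then $a\otimes b\in L$.*

*Proof.* The quotient functor $Q\colon\mathcal T\to\mathcal T/L$ is exact and preserves coproducts. Let $f$ and $g$ be the shift endomorphisms of $A=\coprod a_n$ and $B=\coprod b_n$.

The triple $(f,f,1)$ is an endomorphism of the triangle $A\xrightarrow{1-f}A\to a\to\Sigma A$. Therefore
$$\bigl(1-f\otimes g,\ \ 1-f\otimes g,\ \ a\otimes(1-g)\bigr)$$
is an endomorphism of this triangle tensored with $B$.

On the summand $a_m\otimes b_n$, the map $(f\otimes g)^{|m-n|+1}$ factors through $f_N\otimes g_N$ with $N=\max(m,n)$, and so is killed by $Q$. The geometric series, defined summand by summand, thus inverts $Q(1-f\otimes g)$. It follows that $Q(a\otimes(1-g))$ is invertible. Its cone is $Q(a\otimes b)$. ∎

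The next result is the main tool. Its proof is a closing-off argument of Löwenheim–Skolem type.

**Proposition 3.3.** *Let $\beta$ be uncountable and let $I$ be a $\beta$-localizing ideal of $\mathcal T^\beta$.*

*(a) Suppose $X\otimes Y\in\operatorname{loc}(I)$. Any maps $x_0\colon a_0\to X$ and $y_0\colon b_0\to Y$ from $\beta$-compact objects factor through maps $a\to X$ and $b\to Y$ with $a,b\in\mathcal T^\beta$ and $a\otimes b\in I$. If $x_0=y_0$, one can take $a=b$.*

*(b) If $I$ is radical, so is $\operatorname{loc}(I)$. If $I$ is prime, so is $\operatorname{loc}(I)$.*

*(c) For any family of fewer than $\beta$ such ideals, $\bigcap_j\operatorname{loc}(I_j)=\operatorname{loc}(\bigcap_jI_j)$.*

*Proof.* (a) Suppose $x_n\colon a_n\to X$ and $y_n\colon b_n\to Y$ have been constructed, with $\beta$-compact sources. By (F3), $x_n\otimes y_n$ factors through some $v\colon a_n\otimes b_n\to d$ with $d\in I$. Let $u\colon e\to a_n\otimes b_n$ be the fibre of $v$. Then $e\in\mathcal T^\beta$ and $(x_n\otimes y_n)u=0$.

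Apply Lemma 3.1(b) in the first variable and then in the second. This gives factorizations $x_n=x_{n+1}f_n$ and $y_n=y_{n+1}g_n$ through $\beta$-compact objects $a_{n+1},b_{n+1}$, with $(f_n\otimes g_n)u=0$. Thus $f_n\otimes g_n$ factors through $d$.

If $x_n=y_n$, replace both new objects by the cone $z$ of $(f_n,-g_n)\colon a_n\to a_{n+1}\oplus b_{n+1}$. The map $(x_{n+1},y_{n+1})$ factors through $z$, and the two composites $a_n\to z$ agree. So in this case we can arrange $f_n=g_n$ and $x_{n+1}=y_{n+1}$.

Let $a$ and $b$ be the homotopy colimits. They are $\beta$-compact because $\beta$ is uncountable, and $x_0,y_0$ factor through them. By Lemma 3.2 and (F3), $a\otimes b\in I$.

(b) Suppose $I$ is radical and $X\otimes X\in\operatorname{loc}(I)$. By (a), each map from a $\beta$-compact object to $X$ factors through some $a\in\mathcal T^\beta$ with $a\otimes a\in I$. Then $a\in I$, so $X\in\operatorname{loc}(I)$ by (F3). An ideal closed under tensor square roots is radical.

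Suppose $I$ is prime. Then $\operatorname{loc}(I)$ is proper by (F3). If $X,Y\notin\operatorname{loc}(I)$, choose $x_0$ and $y_0$ that do not factor through objects of $I$. If $X\otimes Y$ were in $\operatorname{loc}(I)$, part (a) would give $a,b\notin I$ with $a\otimes b\in I$, which is impossible.

(c) Let $X\in\bigcap_j\operatorname{loc}(I_j)$ and let $x_0\colon a_0\to X$ have $\beta$-compact source. Given $x_n\colon a_n\to X$, factor it for each $j$ through some $v_j\colon a_n\to d_j$ with $d_j\in I_j$. Let $e_j$ be the fibre of $v_j$, and let $f_n\colon a_n\to a_{n+1}$ be the cone of $\coprod_je_j\to a_n$.

Then $a_{n+1}\in\mathcal T^\beta$, we can write $x_n=x_{n+1}f_n$, and $f_n$ factors through every $d_j$. All $f_n$ vanish in each $\mathcal T/\operatorname{loc}(I_j)$, so the homotopy colimit of the $a_n$ lies in $\operatorname{loc}(I_j)\cap\mathcal T^\beta=I_j$ for every $j$. The map $x_0$ factors through it, so $X\in\operatorname{loc}(\bigcap_j I_j)$ by (F3). The other inclusion is clear. ∎

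## 4. Lifting primes of compact objects

The case $\beta=\aleph_0$ needs a different argument. We adapt Balmer's construction of maximal localizing ideals in module categories [Ba20, Theorem 3.11] so that it does not use rigidity.

**Proposition 4.1.** *If $\alpha=\aleph_0$, every prime $\mathfrak p$ of $\mathcal K=\mathcal T^{\aleph_0}$ is the restriction of a prime of $\mathcal T$.*

*Proof.* Let $\mathcal A$ be the category of additive functors $\mathcal K^{\rm op}\to\mathrm{Ab}$, and $\mathcal A^{\rm fp}$ its subcategory of finitely presented objects. Let $h\colon\mathcal T\to\mathcal A$ be the restricted Yoneda functor. We use two standard results.

- A homological functor from $\mathcal K$ to a Grothendieck category extends uniquely to an exact colimit-preserving functor on $\mathcal A$ [Kr00, §2].
- If $\mathcal B\subseteq\mathcal A^{\rm fp}$ is a Serre subcategory, its closure $\vec{\mathcal B}$ under filtered colimits is a Serre subcategory closed under coproducts, and $\vec{\mathcal B}\cap\mathcal A^{\rm fp}=\mathcal B$. The quotient $\mathcal A/\vec{\mathcal B}$ is locally coherent, and its finitely presented objects are the images of those of $\mathcal A$ [He, §2], [Kr97, §2].

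For $X\in\mathcal T$, let $F_X\colon\mathcal A\to\mathcal A$ be the extension of $a\mapsto h(a\otimes X)$. We have natural isomorphisms
$$F_X(hY)\cong h(Y\otimes X),\qquad F_XF_Y\cong F_{X\otimes Y},\qquad F_X\cong\operatorname*{colim}_{a\to X,\ a\in\mathcal K}F_a .$$
The first is Lemma 3.1. The other two can be checked on representable functors, where they follow from the same lemma.

Call a subcategory of $\mathcal A$ *stable* if all $F_a$ with $a\in\mathcal K$ preserve it. Consider the exact functor from $\mathcal A^{\rm fp}$ to the finitely presented functors on $\mathcal K/\mathfrak p$. Its kernel is a stable Serre subcategory which contains $ha$ exactly when $a\in\mathfrak p$. By Zorn's lemma, enlarge it to a stable Serre subcategory $\mathcal B\subseteq\mathcal A^{\rm fp}$ that is maximal subject to containing no $hs$ with $s\in\mathcal K\setminus\mathfrak p$.

Let $q\colon\mathcal A\to\mathcal A/\vec{\mathcal B}$ be the quotient functor, and write $E(N)$ for an injective envelope. Put
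$$\mathcal N=\{M:\operatorname{Hom}(qF_aM,E(N))=0\text{ for all }a\in\mathcal K\text{ and all finitely presented }N\in\mathcal A/\vec{\mathcal B}\}.$$
This is a stable Serre subcategory closed under coproducts. It contains $\vec{\mathcal B}$, and $\mathcal N\cap\mathcal A^{\rm fp}=\mathcal B$.

*Claim: every stable Serre subcategory $\mathcal S\supsetneq\mathcal N$ of $\mathcal A$ contains some $hs$ with $s\in\mathcal K\setminus\mathfrak p$.*

By stability there are $M\in\mathcal S$ and a nonzero map $qM\to E(N)$ with $N$ finitely presented. Its image contains a nonzero finitely generated subobject of $N$. By coherence, this subobject is isomorphic to $qM'$ for some $M'\in\mathcal A^{\rm fp}\setminus\mathcal B$. Since $qM'$ is a subquotient of $qM$ and $\mathcal S\supseteq\ker q$, we have $M'\in\mathcal S$. Thus $\mathcal S\cap\mathcal A^{\rm fp}\supsetneq\mathcal B$, and maximality proves the claim.

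Now put $P=h^{-1}(\mathcal N)$. It is closed under extensions, coproducts and tensoring with compact objects, so it is a localizing ideal. Also $P\cap\mathcal K=\mathfrak p$.

Suppose $X\otimes Y\in P$ with $X,Y\notin P$. By the displayed isomorphisms, $F_X^{-1}(\mathcal N)$ is a stable Serre subcategory containing $\mathcal N$ and $hY$. The claim gives $s\in\mathcal K\setminus\mathfrak p$ with $s\otimes X\in P$. The same argument applied to $F_s^{-1}(\mathcal N)$ gives $s'\in\mathcal K\setminus\mathfrak p$ with $s'\otimes s\in P\cap\mathcal K=\mathfrak p$. This contradicts primality of $\mathfrak p$, so $P$ is prime. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

(1) Combine Proposition 3.3(b), (F3) and Proposition 4.1.

(2) The map $\rho_\alpha$ factors through $\rho_\beta$. So $\rho_\beta$ is injective, and it is bijective by (1).

Now let $\beta>\max(\aleph_0,|\operatorname{Spc}^\alpha|)$. Every prime $P$ equals $\operatorname{loc}(P\cap\mathcal T^\beta)$, because these two primes have the same restriction. For an open set $U\subseteq\operatorname{Spc}(\mathcal T)$, put $J=\bigcap_{P\notin U}P$. There are fewer than $\beta$ primes, so Proposition 3.3(c) gives $J=\operatorname{loc}(J\cap\mathcal T^\beta)$.

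If $P\in U$, choose $X$ with $P\in\operatorname{supp}X\subseteq U$. Then $X\in J\setminus P$, so $J\cap\mathcal T^\beta\not\subseteq P$. It follows that
$$U=\bigcup_{a\in J\cap\mathcal T^\beta}\operatorname{supp}a .$$
Hence $\rho_\beta(U)$ is open.

(3) Each $\operatorname{Spc}^\beta$ is a set, which gives one implication. Conversely, if the primes form a set, choose an object distinguishing each pair of them, and take $\beta$ such that all these objects are $\beta$-compact.

Finally, for uncountable $\beta$, the ideal $\operatorname{loc}(P\cap\mathcal T^\beta)$ is a prime contained in $P$. If there are no proper inclusions of primes, it equals $P$, so $\rho_\beta$ is injective. ∎

### Proof of Theorem B

Write $\mathfrak X=\operatorname{Spc}(\mathcal T)$. The radical localizing ideal with support $U\subseteq\mathfrak X$ is $L_U=\{X:\operatorname{supp}X\subseteq U\}$.

Every singleton is the support of an object, so no prime properly contains another. By Theorem A, $\rho_\beta$ is bijective and $P=\operatorname{loc}(P\cap\mathcal T^\beta)$ for every prime $P$. In the rest of this proof, $\mathfrak X$ carries the topology of $\operatorname{Spc}^\beta$.

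*Step 1: classification.* If $I$ is a radical $\beta$-localizing ideal, then $\operatorname{loc}(I)$ is radical by Proposition 3.3(b). Hence
$$\operatorname{loc}(I)=L_{\operatorname{supp}I},\qquad I=L_{\operatorname{supp}I}\cap\mathcal T^\beta .$$
Conversely, an open set $U$ is the support of $L_U\cap\mathcal T^\beta$. This proves the first assertion of (1). It also shows that $U$ is open exactly when $L_U$ is generated by $\beta$-compact objects. By Proposition 3.3(c), intersections of fewer than $\beta$ open sets are therefore open.

*Step 2: every open cover has a subcover of size less than $\beta$.* Consider the $\beta$-compact objects whose support is covered by fewer than $\beta$ members of the cover. They form a radical $\beta$-localizing ideal with support $\mathfrak X$. By Step 1, this ideal contains $\mathbb 1$. The same covering property then passes to closed subsets.

*Step 3: the support of each $t\in\mathcal T^\beta$ is closed.* Let $P\notin\operatorname{supp}t$ and choose $Y$ with support $\{P\}$. Then
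$$t\otimes Y\in L_\varnothing=\operatorname{loc}(L_\varnothing\cap\mathcal T^\beta).$$
By (F3), some map $y_0\colon b_0\to Y$ with $b_0\in\mathcal T^\beta$ does not factor through an object of $P\cap\mathcal T^\beta$.

Apply Proposition 3.3(a) to $\mathrm{id}_t$ and $y_0$. We obtain $a,b\in\mathcal T^\beta$ such that $t$ is a summand of $a$, $b\notin P$, and $a\otimes b\in L_\varnothing$. So $\operatorname{supp}b$ is a neighbourhood of $P$ disjoint from $\operatorname{supp}t$.

Conversely, by Step 2 a clopen set is a union of fewer than $\beta$ supports of $\beta$-compact objects. It is the support of their coproduct. This completes (1).

*Step 4: proof of (2).* The original topology on $\operatorname{Spc}(\mathcal T)$ is discrete. If $\rho_\beta$ is a homeomorphism, Step 2 applied to the cover by singletons gives $|\mathfrak X|<\beta$. The converse is Theorem A(2), with $\alpha$ replaced by $\beta$.

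*Step 5: proof of (3).* The proposed basic sets are open by Steps 1 and 3. Let $Z$ be closed and $P\notin Z$. Since $\rho_\alpha$ is injective, for each $P'\in Z$ there is a set containing $P'$ but not $P$ which is the support of an $\alpha$-compact object or the complement of one. By Step 2, fewer than $\beta$ of these sets cover $Z$. The intersection of their complements is a proposed basic set that contains $P$ and misses $Z$. ∎

## 6. Examples

**Corollary 6.1.** *Let $A$ be a commutative noetherian ring and $\beta$ an uncountable regular cardinal. The $\beta$-localizing subcategories of $\mathrm D(A)^\beta$ correspond to the unions of sets*
$$V(\mathfrak p)\setminus\bigcup_{i<\mu}V(\mathfrak q_i)\subseteq\operatorname{Spec}A,\qquad \mu<\beta .$$
*The space $\operatorname{Spc}^\beta$ is discrete if and only if $\beta>|\operatorname{Spec}A|$.*

*Proof.* By [Ne92], the localizing subcategories of $\mathrm D(A)$ correspond, through residue-field support, to the subsets of $\operatorname{Spec}A$. They are all radical ideals. By (F3), the same is true of the $\beta$-localizing subcategories of $\mathrm D(A)^\beta$. The supports of compact objects are the Zariski closed sets, so Theorem B applies. ∎

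Theorem A applies in the next two examples, while the theorem of [KL] applies for no choice of $\alpha$.

**Example 6.2 (no spatiality).** Let $A$ be a commutative ring whose local rings are noetherian. A prime $P$ of $\mathrm D(A)$ restricts to $\{c:c_{\mathfrak p}=0\}$ for a unique $\mathfrak p\in\operatorname{Spec}A$ [Ba05]. It contains the cones of all $s\notin\mathfrak p$, which generate the kernel of $\mathrm D(A)\to\mathrm D(A_{\mathfrak p})$. Applying [Ne92] to $A_{\mathfrak p}$ gives $P=\ker(-\otimes^{\mathbf L}\kappa(\mathfrak p))$. So $\rho_{\aleph_0}$ is injective, and $\operatorname{Spc}(\mathrm D(A))$ is discrete.

Now take $A$ to be the ring of locally constant $\mathbb F_2$-valued functions on the Cantor set. If (H0) and (H1) held, $\mathrm D(A)$ would be Boolean. Each point of the Cantor set is a countable intersection of clopen sets, so $\operatorname{Spc}^{\aleph_1}$ would be discrete by Theorem B(3). This contradicts Theorem B(2).

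**Example 6.3 (a point that is not locally closed).** Let $\mathcal T=\prod_{n\ge0}\mathrm D(k)$ with $k_m\otimes k_n=k_{\max(m,n)}$, where $k_n$ is the field $k$ in the $n$th factor. The primes are $0$ and $\operatorname{loc}(k_m:m\ge n)$ for $n\ge1$, so $\rho_{\aleph_0}$ is injective. Every nonempty open set is infinite and contains the prime $0$. This point is therefore not locally closed in any $\operatorname{Spc}^\beta$.

## 7. Proof of Theorem C

The ring $R=k\langle x,y\rangle$ is hereditary. Thus $\operatorname{Ext}^1(M,N)$ surjects onto $\operatorname{Ext}^1(M',N'')$ whenever $M'$ is a submodule of $M$ and $N''$ is a quotient of $N$.

For a set $\mathcal S$ of $R$-modules, let $\operatorname{Filt}\mathcal S$ consist of the modules $N$ with a continuous well-ordered filtration $(N_j)$ from $0$ to $N$ whose factors are zero or isomorphic to members of $\mathcal S$. This class is closed under transfinite extensions, and in particular under extensions and direct sums.

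A *semibrick* is a set of modules whose endomorphism rings are division rings, with no nonzero maps between distinct members. Call a semibrick $\mathcal S$:

- *strong* if every nonzero map from a member of $\mathcal S$ to a module in $\operatorname{Filt}\mathcal S$ is injective;
- *rich* if it is strong and infinite, and $\operatorname{Ext}^1(S,S')\ne0$ for all distinct $S,S'\in\mathcal S$.

The simple modules $k[x]/(p)$, with $p$ monic irreducible and $y$ acting as zero, form a rich semibrick. The Ext groups are nonzero by a dimension count in the exact sequence
$$0\to\operatorname{Hom}_R(S,S')\to\operatorname{Hom}_k(S,S')\to\operatorname{Hom}_k(S,S')^2\to\operatorname{Ext}^1_R(S,S')\to0 .$$

We will use the following observation.

**(†)** *Let $\mathcal S$ be strong, let $S\in\mathcal S$, and let $(N_j)$ be a continuous filtration of $N$ with factors in $\operatorname{Filt}\mathcal S$. For each nonzero $f\colon S\to N$ there is $j$ with $f(S)\subseteq N_{j+1}$ and $f(S)\cap N_j=0$.*

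Indeed, the first index at which the filtration meets $f(S)$ nontrivially is a successor $j+1$. The map $S\to N/N_{j+1}$ is then not injective, so it is zero.

By (†) and induction on the filtration of the source,
$$\operatorname{Hom}(\operatorname{Filt}\mathcal U,\operatorname{Filt}\mathcal V)=0\quad\text{for disjoint subsets }\mathcal U,\mathcal V\text{ of a strong semibrick.}\tag{‡}$$

The next lemma is a transfinite version of Ringel's simplification [Ri, §1.2].

**Lemma 7.1.** *Let $\mathcal S$ be strong and $\mathcal U\subseteq\mathcal S$. Let $f\colon M\to N$ with $M\in\operatorname{Filt}\mathcal U$ and $N\in\operatorname{Filt}\mathcal S$. Then $\ker f$ and $\operatorname{im}f$ lie in $\operatorname{Filt}\mathcal U$, and $\operatorname{coker}f$ lies in $\operatorname{Filt}\mathcal S$.*

*Proof.* Choose filtrations $(M_i)$ and $(N_j)$ with nonzero factors in $\mathcal U$ and $\mathcal S$ respectively. Call $V\subseteq N$ *adapted* if, for every $j$, the image of $V\cap N_{j+1}$ in $N_{j+1}/N_j$ is zero or everything. Equivalently, passing to $N/V$ either kills each factor or leaves it unchanged. In that case $N/V\in\operatorname{Filt}\mathcal S$.

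We show by induction that $V_i=f(M_i)$ is adapted. Unions of chains of adapted submodules are adapted, which handles limit ordinals. For the successor step, consider
$$f_i\colon M_{i+1}/M_i\to N/V_i .$$
If $f_i=0$, then $V_{i+1}=V_i$. Otherwise, by (†) and the semibrick property, the image of $f_i$ is a complement to one term of the filtration of $N/V_i$ inside the next term. Dividing by this image kills one factor and leaves the others unchanged. So $V_{i+1}$ is adapted.

This proves the assertion about the cokernel. The filtrations $(M_i\cap\ker f)$ and $(V_i)$ have factors $\ker f_i$ and $\operatorname{im}f_i$. Each $f_i$ is zero or injective, which proves the other assertions. ∎

**Lemma 7.2.** *If $\mathcal S$ is rich of cardinality $\kappa$, then $\operatorname{Filt}\mathcal S$ contains a rich semibrick of cardinality $2^\kappa$.*

*Proof.* Write $\mathcal S=\{B\}\sqcup\{S_i:i<\kappa\}$ and choose nonzero $\xi_i\in\operatorname{Ext}^1(S_i,B)$. For $U\subseteq\kappa$, let
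$$0\to B\to M_U\to S_U:=\bigoplus_{i\in U}S_i\to0$$
be the extension with class $(\xi_i)_{i\in U}$. The connecting map $\operatorname{Hom}(S_i,S_U)\to\operatorname{Ext}^1(S_i,B)$ is injective, so $\operatorname{Hom}(S_i,M_U)=0$ for all $i<\kappa$.

Choose a family $\mathfrak U$ of $2^\kappa$ pairwise incomparable subsets of $\kappa$. For example, identify $\kappa$ with $\kappa\times2$ and take the graphs of functions $\kappa\to2$. Put $\mathcal S'=\{M_U:U\in\mathfrak U\}$.

*$\mathcal S'$ is a semibrick.* Let $f\colon M_U\to M_V$ be nonzero. It restricts to an endomorphism $b$ of $B$. This is nonzero because $\operatorname{Hom}(S_U,M_V)=0$, so it is invertible. The induced map $S_U\to S_V$ is diagonal. Compatibility with the extension classes, together with $b\xi_i\ne0$, shows that it is nonzero on every $S_i$ with $i\in U$. Hence $U\subseteq V$, so $U=V$ and $f$ is an isomorphism.

*$\mathcal S'$ is strong.* Let $N\in\operatorname{Filt}\mathcal S'$. By (†) for $\mathcal S$, we have $\operatorname{Hom}(S_i,N)=0$ for all $i$. A nonzero $f\colon M_U\to N$ is therefore nonzero on $B$, and hence injective on $B$. So $\ker f$ embeds in $S_U$ and contains no copy of $B$. It contains no copy of any $S_i$ either, being a submodule of $M_U$. But $\ker f\in\operatorname{Filt}\mathcal S$ by Lemma 7.1, so $\ker f=0$.

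*$\mathcal S'$ is rich.* For $i\in V$, the group $\operatorname{Ext}^1(M_U,M_V)$ surjects onto $\operatorname{Ext}^1(B,S_i)\ne0$. ∎

**Lemma 7.3.** *Let $\mathcal S=\bigsqcup_t\mathcal S_t$ be rich, and let $\mathcal S'_t\subseteq\operatorname{Filt}\mathcal S_t$ be rich semibricks. Then $\mathcal S'=\bigcup_t\mathcal S'_t$ is a rich semibrick.*

*Proof.* It is a semibrick by (‡).

Let $M\in\mathcal S'_t$ and $M'\in\mathcal S'_u$ with $t\ne u$. Let $S\subseteq M$ and $S'\subseteq M'$ be the first nonzero terms of their $\mathcal S_t$- and $\mathcal S_u$-filtrations. By (‡), $\operatorname{Hom}(S,M'/S')=0$. So $\operatorname{Ext}^1(S,S')\neq0$ embeds in $\operatorname{Ext}^1(S,M')$, which is a quotient of $\operatorname{Ext}^1(M,M')$. The latter group is therefore nonzero.

It remains to show that $\mathcal S'$ is strong. Let $f\colon M\to N$ be nonzero, where $M\in\mathcal S'_t$ and $(N_j)$ is an $\mathcal S'$-filtration of $N$. Put $V=f(M)$ and $V_j=V\cap N_j$.

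By Lemma 7.1, the modules $V$, $V_j=\ker(V\to N/N_j)$ and $V_{j+1}/V_j$ all lie in $\operatorname{Filt}\mathcal S_t$. By (‡), the submodule $V_{j+1}/V_j\subseteq N_{j+1}/N_j$ is zero unless this factor of $N$ belongs to $\mathcal S'_t$. So each $V_{j+1}/V_j$ embeds in some $C_j\in\mathcal S'_t$.

We construct compatible embeddings $V_j\subseteq W_j$, starting with $W_0=0$ and taking unions at limits. Given $W_j$, push out $V_j\subseteq V_{j+1}$ along $V_j\subseteq W_j$. This embeds $V_{j+1}$ in an extension $E$ of $V_{j+1}/V_j$ by $W_j$. The map
$$\operatorname{Ext}^1(C_j,W_j)\to\operatorname{Ext}^1(V_{j+1}/V_j,W_j)$$
is surjective, so $E$ embeds in an extension $W_{j+1}$ of $C_j$ by $W_j$.

Thus $V$ embeds in a module in $\operatorname{Filt}\mathcal S'_t$. Since $\mathcal S'_t$ is strong, $f$ is injective. ∎

*Proof of Theorem C.* We prove the following by induction on the cardinals $\kappa$ with no strongly inaccessible cardinal $\le\kappa$:

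> For every rich $\mathcal S$, the class $\operatorname{Filt}\mathcal S$ contains a rich semibrick of cardinality at least $\kappa$.

This is trivial for $\kappa\le\aleph_0$. If $\kappa\le2^\mu$ for some $\mu<\kappa$, use the induction hypothesis and Lemma 7.2.

Otherwise $\kappa$ is an uncountable strong limit cardinal, and so it is singular. Write $\kappa=\sup_{t<\mu}\kappa_t$ with $\mu,\kappa_t<\kappa$. By induction we may assume $|\mathcal S|\ge\mu$. Partition $\mathcal S$ into $\mu$ infinite subsets $\mathcal S_t$, each of which is rich. By induction, $\operatorname{Filt}\mathcal S_t$ contains a rich semibrick of cardinality at least $\kappa_t$. Lemma 7.3 completes the induction.

So there is a strong semibrick $\mathcal S$ with $|\mathcal S|\ge\kappa$. Each subset $\mathcal U\subseteq\mathcal S$ is strong. By Lemma 7.1, the complexes with all cohomology in $\operatorname{Filt}\mathcal U$ form a localizing subcategory of $\mathrm D(R)$. By (‡), it follows that $\operatorname{loc}(\mathcal U)\cap\mathcal S=\mathcal U$. This gives at least $2^\kappa$ distinct localizing subcategories.

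For the second assertion, take the trivial extension $\mathcal T=\mathrm D(k)\times\mathrm D(R)$ of [Ve], with
$$(V,M)\otimes(W,N)=\bigl(V\otimes_kW,\ (V\otimes_kN)\oplus(W\otimes_kM)\bigr).$$
It is compactly generated, and its compact objects form a tensor subcategory. Every object $(0,M)$ has tensor square zero, so the only prime is $0\times\mathrm D(R)$.

Each $0\times\operatorname{loc}(\mathcal U)$ is a localizing ideal. If there are no strongly inaccessible cardinals, the number of these ideals exceeds every cardinal.

Each of these ideals is generated by a set, so it is the kernel of a Bousfield localization. It is therefore the intersection of the cohomological Bousfield classes $\{X:\underline{\operatorname{hom}}(X,A)=0\}$ as $A$ ranges over the local objects. A set of classes has only a set of intersections, so the cohomological Bousfield classes do not form a set either. ∎
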